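\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\pscal}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[A short proof of collapse for rotating 2D Bose gases]{A short proof of the blow-up profile of rotating 2D focusing Bose gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

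\begin{abstract}
Lewin, Nam and Rougerie proved that an attractive 2D Bose gas in a rotating harmonic trap collapses onto the Gagliardo-Nirenberg optimizer as the coupling becomes critical, both in Gross-Pitaevskii theory and for the many-body ground state. We give short proofs of these two theorems under their original assumptions. The rotation is handled by the fact that the winding number of a wave function along a circle is an integer. This replaces the Euler-Lagrange equation, the regularity and decay estimates, and the non-degeneracy of the optimizer. For the many-body problem, we bound the energy from below by the average Gross-Pitaevskii energy of one particle conditioned on the positions of the others. This single inequality gives both the energy and the condensation.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A trapped Bose-Einstein condensate can sustain only a limited amount of attraction, beyond which it collapses~\cite{Donley}. In two dimensions the Gross-Pitaevskii (GP) model places the threshold at the sharp constant $a_*$ of a Gagliardo-Nirenberg inequality. Guo and Seiringer~\cite{GuoSei} showed that, as the coupling $a$ increases to $a_*$, a condensate at rest shrinks to a point and takes the shape of the optimizer $Q$ of this inequality. Lewin, Nam and Rougerie~\cite{LNR} proved that rotating a harmonic trap at a speed $\Omega<1$ changes nothing to leading order, and they derived the same behavior from the $N$-body Hamiltonian.

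The difficulty with rotation is that the centrifugal force weakens the trap by a factor $1-\Omega^2$. The Coriolis force makes up exactly for this loss, but the diamagnetic inequality discards its contribution. In~\cite{LNR} the contribution is recovered as follows. The Euler-Lagrange equation gives $H^2$ bounds, uniform convergence and exponential decay of the rescaled minimizers. A spectral gap of the operator linearized at $Q$ then controls their imaginary part, and this allows one to expand the angular momentum. Two further arguments transfer the result to approximate minimizers. The later treatments known to us~\cite{GuoLuoYan,DinNguRou,LiLiWan}, which reach finer conclusions or other regimes, also go through the equation and its linearization.

In this paper we recover the missing term directly. Consider a circle around the point of collapse. If the wave function does not vanish on it, its phase turns an integer number of times, whereas the flux of the Coriolis field through the circle is a small fraction of a turn. The mismatch costs kinetic energy, and integrating this cost over the radii gives precisely what the centrifugal force took away. The argument uses only the energy, so it applies at once to approximate minimizers. It includes the case $\Omega=0$, and no result of~\cite{GuoSei} or~\cite{LNR} is assumed.

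We then turn to the many-body problem, which is treated in~\cite{LNR} by combining a mean-field lower bound from~\cite{Lewin}, a GP functional for mixed states and a Feynman-Hellmann argument. We replace these three ingredients by one inequality, which follows from $2|st|\leq|s|^2+|t|^2$ in Fourier space.

Section~\ref{sec:results} states the two theorems and describes the earlier ideas on which we build. The proofs are in Sections~\ref{sec:GP} and~\ref{sec:many}. Appendix~\ref{sec:ext} records a wider class of interactions to which they apply.

\section{Models and main results}\label{sec:results}

\subsection{Collapse in rotating Gross-Pitaevskii theory}

We write $\norm{\cdot}_p$ for the norm of $L^p(\R^2)$, $x^\perp=(-x_2,x_1)$ and $L=-ix^\perp\cdot\nabla$. The energy space
$$\Sigma=\big\{u\in H^1(\R^2,\mathbb C)\ :\ |x|u\in L^2(\R^2)\big\}$$
embeds compactly in $L^2\cap L^4$. For $0\leq\Omega<1$ and $a>0$, let
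\begin{equation}\label{eq:GP}
\cE^{\rm GP}_{\Omega,a}(u)=\norm{\nabla u}_2^2+\norm{xu}_2^2-2\Omega\pscal{u,Lu}-\frac a2\norm{u}_4^4 .
\end{equation}
Completing the square gives
\begin{equation}\label{eq:square}
\cE^{\rm GP}_{\Omega,a}(u)=\big\|(\nabla-i\Omega x^\perp)u\big\|_2^2+(1-\Omega^2)\norm{xu}_2^2-\frac a2\norm{u}_4^4 ,
\end{equation}
and accordingly the energy is $+\infty$ on $H^1\setminus\Sigma$. The ground state energy is
$$E^{\rm GP}_\Omega(a)=\inf\big\{\cE^{\rm GP}_{\Omega,a}(u)\ :\ u\in\Sigma,\ \norm{u}_2=1\big\}.$$

Apart from textbook facts on Sobolev spaces, we use only the following classical result~\cite{Weinstein,GidNiNir,Kwong}, of which~\cite{Frank} gives an exposition. The equation $-\Delta Q+Q=Q^3$ has a unique positive radial solution in $H^1(\R^2)$. It is smooth and decays exponentially. With $a_*=\norm{Q}_2^2$, we have the \emph{Gagliardo-Nirenberg inequality}
\begin{equation}\label{eq:GN}
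\cD(v):=\norm{\nabla v}_2^2-\frac{a_*}2\norm{v}_4^4\geq0\qquad\text{for all $v\in H^1(\R^2,\mathbb C)$ with $\norm{v}_2=1$.}
\end{equation}
Equality holds exactly when $v=e^{i\theta}Q_{\lambda,X}$ for some $\theta\in\R$, $\lambda>0$ and $X\in\R^2$, where
$$Q_{\lambda,X}(x)=\lambda Q_*\big(\lambda(x-X)\big),\qquad Q_*=a_*^{-1/2}Q.$$
We also set $\lambda_*=\norm{xQ}_2^{1/2}$. The first theorem is~\cite[Theorem~2.1]{LNR}.

\begin{theorem}[\textbf{Collapse of approximate GP ground states}]\label{thm:GP}\mbox{}\\
Fix $0\leq\Omega<1$. As $a\to a_*$ from below,
\begin{equation}\label{eq:energy}
\boxed{E^{\rm GP}_\Omega(a)=\big(1+o(1)\big)E^{\rm GP}_0(a)=\sqrt{a_*-a}\left(\frac{2\lambda_*^2}{a_*}+o(1)\right).}
\end{equation}
Let $a_N\to a_*$ from below, and put
\begin{equation}\label{eq:QN}
Q_N(x)=a_*^{-1/2}\lambda_*(a_*-a_N)^{-1/4}\,Q\big(\lambda_*(a_*-a_N)^{-1/4}x\big).
\end{equation}
If $\norm{u_N}_2=1$ and
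\begin{equation}\label{eq:approx}
\cE^{\rm GP}_{\Omega,a_N}(u_N)=E^{\rm GP}_\Omega(a_N)+o\big(\sqrt{a_*-a_N}\big),
\end{equation}
then there are $\theta_N\in[0,2\pi)$ such that
\begin{equation}\label{eq:profile}
\boxed{\lim_{N\to\infty}\big\|u_N-e^{i\theta_N}Q_N\big\|_2=0.}
\end{equation}
\end{theorem}

Our compactness step is the one of~\cite{GuoSei,LNR}, and we arrive at the same limiting function of $\lambda$ and $X$ as~\cite{LNR}. The shortcut between the two is Lemma~\ref{lem:circles}, whose ingredients are known. Bounding a magnetic energy circle by circle, through the distance of the flux to the integers, is the idea of Laptev and Weidl~\cite{LapWei}. Eliminating the phase on a circle while keeping the kinetic energy of the modulus is done, in a sharper form, by Dolbeault, Esteban, Laptev and Loss~\cite{DELL}. Our observation is that the resulting bound loses nothing in the limit of collapse.

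\begin{remark}\mbox{}\\
(i) A related circulation argument, on the level lines of $|u|$, underlies the magnetic rearrangement of Erd\H{o}s~\cite{Erdos}, recently applied to a nonlinear problem by Wu and Zhang~\cite{WuZha}. Since the limit profile is radial, ordinary circles suffice here, and neither rearrangements nor the isoperimetric inequality are needed.

\smallskip

\noindent (ii) The proof gives convergence in $H^1$ after rescaling. It does not give the uniform convergence of exact minimizers, which is an intermediate result in~\cite{LNR} and is not part of the theorem.\hfill$\diamond$
\end{remark}

\subsection{Collapse and condensation of the many-body system}

On the symmetric functions of $L^2(\R^{2N})$, consider
\begin{equation}\label{eq:HN}
H_N=\sum_{j=1}^Nh_{x_j}-\frac a{N-1}\sum_{1\leq i<j\leq N}w_N(x_i-x_j),\qquad h=-\Delta+|x|^2-2\Omega L.
\end{equation}
Here $w_N(x)=N^{2\beta}w(N^\beta x)$ with $\beta>0$, and
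\begin{equation}\label{eq:w}
w(x)=w(-x)\geq0,\qquad \int_{\R^2}w=1,\qquad (1+|x|)w,\ \widehat w\in L^1(\R^2),
\end{equation}
with the convention $\widehat f(p)=\int f(x)e^{-ip\cdot x}dx$. The function $w$ is bounded and $2|\pscal{u,Lu}|\leq\norm{\nabla u}_2^2+\norm{xu}_2^2$. Hence $H_N$ has the form domain of the harmonic oscillator and a compact resolvent. We denote its lowest eigenvalue by $NE^{\rm Q}_{\Omega,a}(N)$. The reduced density matrices of a normalized $\Psi$ are $\gamma^{(k)}_\Psi=\Tr_{k+1\to N}|\Psi\rangle\langle\Psi|$. The second theorem is~\cite[Theorem~2.3]{LNR}.

\begin{theorem}[\textbf{Condensation on the collapsing profile}]\label{thm:many}\mbox{}\\
Fix $0\leq\Omega<1$ and take $a=a_N=a_*-N^{-\alpha}$, where
\begin{equation}\label{eq:alpha}
0<\alpha<\min\Big\{\frac45\beta,\ 2(1-2\beta)\Big\}.
\end{equation}
Then any ground states $\Psi_N$ of $H_N$ satisfy, for every $k\geq1$,
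\begin{equation}\label{eq:BEC}
\boxed{\lim_{N\to\infty}\Tr\Big|\gamma^{(k)}_{\Psi_N}-|Q_N^{\otimes k}\rangle\langle Q_N^{\otimes k}|\Big|=0,}
\end{equation}
and the energy per particle is
\begin{equation}\label{eq:energyQ}
\boxed{E^{\rm Q}_{\Omega,a_N}(N)=\big(1+o(1)\big)E^{\rm GP}_\Omega(a_N)=\sqrt{a_*-a_N}\left(\frac{2\lambda_*^2}{a_*}+o(1)\right).}
\end{equation}
\end{theorem}

The main tool is Lemma~\ref{lem:cond}. It descends from the method of L\'evy-Leblond~\cite{LevyLeblond} and Lieb and Yau~\cite{LieYau}, in which some of the particles are treated as classical. In Lewin's version~\cite[Section~3]{Lewin}, used in~\cite{LNR}, half of the particles are frozen and a many-body problem remains for the other half. We freeze all of them but one. What remains is a pure one-body state, to which Theorem~\ref{thm:GP} applies as it stands. Conditioning on measurements of the other particles also appears in the de Finetti theorem of Brand\~ao and Harrow~\cite{BraHar}. The trial state for the upper bound is the one of~\cite{LNR}, and the passage from $k=1$ to all $k$ is standard.

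\section{Collapse in GP theory: proof of Theorem~\ref{thm:GP}}\label{sec:GP}

Let $M=\norm{xQ_*}_2^2=\lambda_*^4/a_*$. The equation for $Q$ gives $\norm{\nabla Q_*}_2^2+1=a_*\norm{Q_*}_4^4$. Together with $\cD(Q_*)=0$, this yields $a_*\norm{Q_*}_4^4=2$. By scaling and radial symmetry,
\begin{equation}\label{eq:moments}
\frac{a_*}2\norm{Q_{\lambda,X}}_4^4=\lambda^2,\qquad \norm{xQ_{\lambda,X}}_2^2=\frac M{\lambda^2}+|X|^2 .
\end{equation}
For $a<a_*$ and a normalized $u\in\Sigma$, we rescale by
$$\eps=\frac{\sqrt{a_*-a}}{\lambda_*^2},\qquad v(x)=\sqrt\eps\,u(\sqrt\eps\,x).$$
Since $a=a_*-a_*M\eps^2$, formula~\eqref{eq:square} becomes
\begin{equation}\label{eq:split}
\boxed{\frac{\cE^{\rm GP}_{\Omega,a}(u)}\eps=\frac{\cD(|v|)}{\eps^2}+\frac{\cR_{\Omega\eps}(v)}{\eps^2}+(1-\Omega^2)\norm{xv}_2^2+M\,\frac{a_*}2\norm{v}_4^4,}
\end{equation}
where
$$\cR_B(v)=\big\|(\nabla-iBx^\perp)v\big\|_2^2-\big\|\nabla|v|\big\|_2^2 .$$
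The four terms in~\eqref{eq:split} are nonnegative, by~\eqref{eq:GN} and the diamagnetic inequality~\cite[Theorem~7.21]{LieLos}.

Now let $a_N\to a_*$ from below, with corresponding $\eps_N\to0$. The choice $u=Q_N$ means $v=Q_*$, and the four terms are then $0$, $\Omega^2M$, $(1-\Omega^2)M$ and $M$. Therefore
\begin{equation}\label{eq:upper}
0\leq E^{\rm GP}_\Omega(a_N)\leq\cE^{\rm GP}_{\Omega,a_N}(Q_N)=2M\eps_N=\frac{2\lambda_*^2}{a_*}\sqrt{a_*-a_N}.
\end{equation}
Let $u_N$ be normalized functions satisfying~\eqref{eq:approx}, which exist by definition of the infimum, and let $v_N$ be their rescalings. We shall show that
\begin{equation}\label{eq:goal}
\eps_N^{-1}\cE^{\rm GP}_{\Omega,a_N}(u_N)\to2M\qquad\text{and}\qquad\min_\theta\big\|v_N-e^{i\theta}Q_*\big\|_{H^1}\to0 .
\end{equation}
This implies the theorem, because $\Omega=0$ is allowed and the rescaling preserves the $L^2$ norm. Every subsequence satisfies the same assumptions, so it is enough to prove~\eqref{eq:goal} along some subsequence.

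\subsubsection*{\bfseries Step 1. Compactness}
By~\eqref{eq:approx} and~\eqref{eq:upper}, each term of~\eqref{eq:split} is bounded along $v_N$. Thus $\norm{xv_N}_2$ and $\norm{v_N}_4$ are bounded, while $\cD(|v_N|)$ and $\cR_{\Omega\eps_N}(v_N)$ tend to zero. As $\eps_N\norm{xv_N}_2\to0$, it follows that
\begin{equation}\label{eq:norms}
\norm{\nabla v_N}_2^2=\big\|\nabla|v_N|\big\|_2^2+o(1)=\frac{a_*}2\norm{v_N}_4^4+o(1).
\end{equation}
In particular $v_N$ is bounded in $\Sigma$. Along a subsequence it converges to some $v$, weakly in $\Sigma$ and strongly in $L^2\cap L^4$. Then $\norm{v}_2=1$, and $\cD(v)\leq0$ by~\eqref{eq:norms}. Hence $v=e^{i\theta}Q_{\lambda,X}$ for some $\theta$, $\lambda$ and $X$. Using $\cD(v)=0$ in~\eqref{eq:norms}, we see that both $\norm{\nabla v_N}_2$ and $\|\nabla|v_N|\|_2$ tend to $\norm{\nabla Q_{\lambda,X}}_2$. Together with the convergence in $L^2$, this gives
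\begin{equation}\label{eq:strong}
v_N\to e^{i\theta}Q_{\lambda,X}\quad\text{and}\quad|v_N|\to Q_{\lambda,X}\qquad\text{strongly in }H^1(\R^2).
\end{equation}

\subsubsection*{\bfseries Step 2. The winding number on circles}
Recall that the restriction of an $H^1(\R^2)$ function to almost every circle with a given center belongs to $H^1$ of that circle. We identify it with its continuous representative.

\begin{lemma}[\textbf{Remainder in the diamagnetic inequality}]\label{lem:circles}\mbox{}\\
Let $v\in\Sigma$, $B\geq0$ and $X\in\R^2$, and set $m(r)=\min_{|x-X|=r}|v(x)|$ for almost every $r>0$. Then
\begin{equation}\label{eq:circles}
\cR_B(v)\geq2\pi\int_0^\infty\dist(Br^2,\Z)^2\,m(r)^2\,\frac{dr}r .
\end{equation}
\end{lemma}

\begin{proof}
Replacing $v$ by $e^{-iBX^\perp\cdot x}v(x+X)$ does not change $\cR_B(v)$, so we may take $X=0$. In polar coordinates $(r,t)$ we have
$$|(\nabla-iBx^\perp)v|^2=|\partial_rv|^2+r^{-2}|(\partial_t-iBr^2)v|^2 .$$
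Since $|\partial_rv|\geq\big|\partial_r|v|\big|$, we obtain
$$\cR_B(v)\geq\int_0^\infty I(r)\,\frac{dr}r,\qquad I(r)=\int_0^{2\pi}\Big(|(\partial_t-iBr^2)v|^2-\big(\partial_t|v|\big)^2\Big)dt .$$
Fix $r$ such that $v(r,\cdot)\in H^1(\bS^1)$. If $m(r)=0$, we only use the diamagnetic inequality $I(r)\geq0$. If $m(r)>0$, then $v(r,t)=|v(r,t)|e^{i\varphi(t)}$ with a real $\varphi\in H^1(0,2\pi)$, and $\varphi(2\pi)-\varphi(0)=2\pi d$ for some $d\in\Z$. By the Cauchy-Schwarz inequality,
$$I(r)=\int_0^{2\pi}|v|^2(\varphi'-Br^2)^2\,dt\geq\frac{m(r)^2}{2\pi}\left(\int_0^{2\pi}(\varphi'-Br^2)\,dt\right)^2=2\pi\,m(r)^2(d-Br^2)^2 .$$
In both cases $I(r)\geq2\pi\,m(r)^2\dist(Br^2,\Z)^2$.
\end{proof}

We apply the lemma to $v_N$, with $B=\Omega\eps_N$ and the point $X$ of Step~1, and call $m_N(r)$ the corresponding minimum. Let $g_N=|v_N|-Q_{\lambda,X}$. In polar coordinates around $X$,
$$\int_0^\infty\norm{g_N(r,\cdot)}_{H^1(\bS^1)}^2\min\{r,r^{-1}\}\,dr\leq\norm{g_N}_{H^1(\R^2)}^2\to0 .$$
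After a further extraction, for almost every $r$ we have $g_N(r,\cdot)\to0$ in $H^1(\bS^1)$, hence uniformly. Since $Q_{\lambda,X}$ is constant on each of these circles, $m_N(r)\to\lambda Q_*(\lambda r)$. Moreover, for fixed $r$ and large $N$, the distance from $\Omega\eps_Nr^2$ to $\Z$ is $\Omega\eps_Nr^2$. Fatou's lemma in~\eqref{eq:circles} gives
\begin{equation}\label{eq:Coriolis}
\liminf_{N\to\infty}\frac{\cR_{\Omega\eps_N}(v_N)}{\eps_N^2}\geq2\pi\Omega^2\int_0^\infty\lambda^2Q_*(\lambda r)^2\,r^3\,dr=\frac{\Omega^2M}{\lambda^2}.
\end{equation}

\subsubsection*{\bfseries Step 3. The scale and the center}
In~\eqref{eq:split} we drop the first term and use~\eqref{eq:Coriolis} for the second. For the last two we use the weak convergence in $\Sigma$, the strong convergence in $L^4$ and~\eqref{eq:moments}. Recalling~\eqref{eq:approx} and~\eqref{eq:upper}, we find
\begin{align*}
2M+o(1)\geq\frac{\cE^{\rm GP}_{\Omega,a_N}(u_N)}{\eps_N}&\geq\frac{\Omega^2M}{\lambda^2}+(1-\Omega^2)\Big(\frac M{\lambda^2}+|X|^2\Big)+M\lambda^2+o(1)\\
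&=2M+M\Big(\lambda-\frac1\lambda\Big)^2+(1-\Omega^2)|X|^2+o(1).
\end{align*}
This forces $\lambda=1$ and $X=0$, and shows that $\eps_N^{-1}\cE^{\rm GP}_{\Omega,a_N}(u_N)\to2M$. In view of~\eqref{eq:strong}, we have proved~\eqref{eq:goal} and with it Theorem~\ref{thm:GP}.\qed

\section{Collapse of the many-body system: proof of Theorem~\ref{thm:many}}\label{sec:many}

\subsubsection*{\bfseries Step 1. Conditional wave functions and the energy}
Let $N\geq2$ and let $\Psi$ be a normalized symmetric function in the form domain of $H_N$. For $Y=(x_2,\dots,x_N)$, define
$$d\mu(Y)=\norm{\Psi(\cdot,Y)}_2^2\,dY,\qquad u_Y=\frac{\Psi(\cdot,Y)}{\norm{\Psi(\cdot,Y)}_2}.$$
By Fubini's theorem, $\mu$ is a probability measure, $u_Y$ is a normalized element of $\Sigma$ for $\mu$-almost every $Y$, and
\begin{equation}\label{eq:gamma}
\gamma^{(1)}_\Psi=\int|u_Y\rangle\langle u_Y|\,d\mu(Y).
\end{equation}
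The quantity $\norm{\nabla u_Y}_2^2+\norm{xu_Y}_2^2$ is $\mu$-integrable, and so is $\norm{u_Y}_4^4$ by~\eqref{eq:GN}.

\begin{lemma}[\textbf{Lower bound by the conditional GP energy}]\label{lem:cond}\mbox{}\\
For every $a>0$ and every such $\Psi$,
\begin{equation}\label{eq:cond}
\frac{\pscal{\Psi,H_N\Psi}}N\geq\int\cE^{\rm GP}_{\Omega,a}(u_Y)\,d\mu(Y)-\frac{a\norm{\widehat w}_1}{8\pi^2}\,\frac{N^{2\beta}}{N-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $c(p)=\int_{\R^{2N}}e^{-ip\cdot(x_1-x_2)}|\Psi|^2$. The symmetry of $\Psi$ and Fourier inversion give
\begin{equation}\label{eq:per-particle}
\frac{\pscal{\Psi,H_N\Psi}}N=\int\pscal{u_Y,hu_Y}d\mu(Y)-\frac a{8\pi^2}\int_{\R^2}\widehat{w_N}(p)\,c(p)\,dp .
\end{equation}
Put $\rho_Y=|u_Y|^2$ and $s_Y(p)=(N-1)^{-1}\sum_{j=2}^Ne^{ip\cdot x_j}$. By symmetry again, any two distinct particles can be used in the definition of $c$. Hence
$$c(p)=\int\widehat{\rho_Y}(p)\,s_Y(p)\,d\mu(Y),\qquad\int|s_Y(p)|^2\,d\mu(Y)=\frac1{N-1}+\frac{N-2}{N-1}\,c(p).$$
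From $2|\widehat{\rho_Y}s_Y|\leq|\widehat{\rho_Y}|^2+|s_Y|^2$ we get $2|c|\leq\int|\widehat{\rho_Y}|^2d\mu+(N-1)^{-1}+|c|$, that is,
$$|c(p)|\leq\int|\widehat{\rho_Y}(p)|^2\,d\mu(Y)+\frac1{N-1}.$$
By~\eqref{eq:w} we have $|\widehat{w_N}|\leq1$ and $\norm{\widehat{w_N}}_1=N^{2\beta}\norm{\widehat w}_1$. Plancherel's identity then yields
$$\int_{\R^2}|\widehat{w_N}(p)\,c(p)|\,dp\leq4\pi^2\int\norm{u_Y}_4^4\,d\mu(Y)+\frac{N^{2\beta}\norm{\widehat w}_1}{N-1},$$
which we insert in~\eqref{eq:per-particle}.
\end{proof}

Take now $a=a_N$, so that $\eps_N=\lambda_*^{-2}N^{-\alpha/2}$. For an upper bound we use the trial state $Q_N^{\otimes N}$. With $\rho=Q_*^2$ and $\ell_N=N^{-\beta}\eps_N^{-1/2}$, a change of variables gives
\begin{align}
E^{\rm Q}_{\Omega,a_N}(N)&\leq\cE^{\rm GP}_{\Omega,a_N}(Q_N)+\frac{a_N}{2\eps_N}\int_{\R^2}w(z)\,\big\langle\rho,\rho-\rho(\cdot-\ell_Nz)\big\rangle\,dz\label{eq:trial}\\
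&\leq2M\eps_N+CN^{-\beta}\eps_N^{-3/2}.\nonumber
\end{align}
In the second line we used $\norm{\rho-\rho(\cdot-y)}_2\leq|y|\norm{\nabla\rho}_2$ and $|z|w\in L^1$.

The two upper bounds on $\alpha$ in~\eqref{eq:alpha} say exactly that $N^{-\beta}\eps_N^{-3/2}$ and $N^{2\beta-1}$ are $o(\eps_N)$. We apply Lemma~\ref{lem:cond} to a ground state $\Psi_N$, writing $\mu_N$ and $u_{N,Y}$ for the associated objects, and obtain
$$E^{\rm GP}_\Omega(a_N)\leq\int\cE^{\rm GP}_{\Omega,a_N}(u_{N,Y})\,d\mu_N(Y)\leq E^{\rm Q}_{\Omega,a_N}(N)+o(\eps_N)\leq2M\eps_N+o(\eps_N).$$
By Theorem~\ref{thm:GP}, the left side is $2M\eps_N+o(\eps_N)$ as well. This proves~\eqref{eq:energyQ}, and also that
\begin{equation}\label{eq:excess}
\int\Big(\cE^{\rm GP}_{\Omega,a_N}(u_{N,Y})-E^{\rm GP}_\Omega(a_N)\Big)\,d\mu_N(Y)=o(\eps_N).
\end{equation}

\subsubsection*{\bfseries Step 2. Condensation}
Fix $\delta>0$. There is a constant $K_\delta$ such that, for all large $N$ and all normalized $u\in\Sigma$,
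\begin{equation}\label{eq:stability}
1-|\pscal{Q_N,u}|^2\leq\delta+K_\delta\,\frac{\cE^{\rm GP}_{\Omega,a_N}(u)-E^{\rm GP}_\Omega(a_N)}{\eps_N}.
\end{equation}
Otherwise we could find $N_j\to\infty$ and $u_j$ violating~\eqref{eq:stability} with the constant $j$. These functions would have energy at most $E^{\rm GP}_\Omega(a_{N_j})+\eps_{N_j}/j$ and satisfy $|\langle Q_{N_j},u_j\rangle|^2\leq1-\delta$, contradicting~\eqref{eq:profile}.

We take $u=u_{N,Y}$ in~\eqref{eq:stability} and integrate against $\mu_N$. By~\eqref{eq:gamma} and~\eqref{eq:excess}, and since $\delta$ is arbitrary,
$$\eta_N:=1-\big\langle Q_N,\gamma^{(1)}_{\Psi_N}Q_N\big\rangle\to0 .$$
Let $P_j$ be the projection onto $Q_N$ in the variable $x_j$. These projections commute, so $1-P_1\cdots P_k\leq\sum_{j=1}^k(1-P_j)$, and therefore
$$1-\big\langle Q_N^{\otimes k},\gamma^{(k)}_{\Psi_N}Q_N^{\otimes k}\big\rangle\leq k\,\eta_N .$$
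For unit vectors $f,g$ one has $\Tr\big||f\rangle\langle f|-|g\rangle\langle g|\big|=2(1-|\pscal{f,g}|^2)^{1/2}$. Diagonalizing $\gamma^{(k)}_{\Psi_N}$, and using the triangle inequality and the concavity of the square root, we conclude that
$$\Tr\Big|\gamma^{(k)}_{\Psi_N}-|Q_N^{\otimes k}\rangle\langle Q_N^{\otimes k}|\Big|\leq2\sqrt{k\,\eta_N}\to0 .$$
This is~\eqref{eq:BEC}, and Theorem~\ref{thm:many} is proved.\qed

\appendix
\section{Extension to other interaction potentials}\label{sec:ext}

Section~\ref{sec:many} uses little about $w$, and the exponent $4/5$ in~\eqref{eq:alpha} reflects only the first moment assumed in~\eqref{eq:w}. For instance, a finite second moment improves it to $4/3$.

\begin{theorem}[\textbf{Condensation under other assumptions on $w$}]\mbox{}\\
Let $0<s\leq2$ and let $w$ be real and even, with $(1+|x|^s)w,\ \widehat w\in L^1(\R^2)$ and $|\widehat w|\leq\widehat w(0)=1$. Then the conclusions of Theorem~\ref{thm:many} hold for
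$$0<\alpha<\min\Big\{\frac{4s}{4+s}\,\beta,\ 2(1-2\beta)\Big\}.$$
\end{theorem}

\begin{proof}
In Lemma~\ref{lem:cond} the sign of $w$ served only to ensure $|\widehat w|\leq1$. In~\eqref{eq:trial} we now use
$$0\leq\big\langle\rho,\rho-\rho(\cdot-y)\big\rangle=\frac12\norm{\rho-\rho(\cdot-y)}_2^2\leq C\min\{1,|y|^2\}\leq C|y|^s .$$
The error in the upper bound is then $O(\eps_N^{-1}\ell_N^s)$, which is $o(\eps_N)$ when $\alpha(1+s/4)<s\beta$. The rest of Section~\ref{sec:many} is unchanged.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BraHar} F.~G.~S.~L. Brand\~ao and A.~W. Harrow, \emph{Quantum de Finetti theorems under local measurements with applications}, Comm. Math. Phys. 353 (2017), 469--506.

\bibitem{DinNguRou} V.~D. Dinh, D.-T. Nguyen and N. Rougerie, \emph{Blow-up of 2D attractive Bose-Einstein condensates at the critical rotational speed}, arXiv:2208.08317.

\bibitem{DELL} J. Dolbeault, M.~J. Esteban, A. Laptev and M. Loss, \emph{Magnetic rings}, J. Math. Phys. 59 (2018), 051504; arXiv:1801.03810.

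\bibitem{Donley} E.~A. Donley, N.~R. Claussen, S.~L. Cornish, J.~L. Roberts, E.~A. Cornell and C.~E. Wieman, \emph{Dynamics of collapsing and exploding Bose-Einstein condensates}, Nature 412 (2001), 295--299.

\bibitem{Erdos} L. Erd\H{o}s, \emph{Rayleigh-type isoperimetric inequality with a homogeneous magnetic field}, Calc. Var. Partial Differential Equations 4 (1996), 283--292.

\bibitem{Frank} R.~L. Frank, \emph{Ground states of semi-linear PDEs}, lecture notes, 2013.

\bibitem{GidNiNir} B. Gidas, W.-M. Ni and L. Nirenberg, \emph{Symmetry of positive solutions of nonlinear elliptic equations in $\R^n$}, in Mathematical Analysis and Applications, Part A, Academic Press, 1981, 369--402.

\bibitem{GuoLuoYan} Y. Guo, Y. Luo and W. Yang, \emph{The nonexistence of vortices for rotating Bose-Einstein condensates with attractive interactions}, Arch. Ration. Mech. Anal. 238 (2020), 1231--1281; arXiv:1901.09619.

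\bibitem{GuoSei} Y. Guo and R. Seiringer, \emph{On the mass concentration for Bose-Einstein condensates with attractive interactions}, Lett. Math. Phys. 104 (2014), 141--156.

\bibitem{Kwong} M.~K. Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Ration. Mech. Anal. 105 (1989), 243--266.

\bibitem{LapWei} A. Laptev and T. Weidl, \emph{Hardy inequalities for magnetic Dirichlet forms}, Oper. Theory Adv. Appl. 108, Birkh\"auser, 1999, 299--305.

\bibitem{LevyLeblond} J.-M. L\'evy-Leblond, \emph{Nonsaturation of gravitational forces}, J. Math. Phys. 10 (1969), 806--812.

\bibitem{Lewin} M. Lewin, \emph{Mean-field limit of Bose systems: rigorous results}, Proceedings of the International Congress of Mathematical Physics, Santiago de Chile, 2015; arXiv:1510.04407.

\bibitem{LNR} M. Lewin, P.~T. Nam and N. Rougerie, \emph{Blow-up profile of rotating 2D focusing Bose gases}, in Macroscopic Limits of Quantum Systems, Springer, 2018; arXiv:1802.01854.

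\bibitem{LiLiWan} D. Li, Y. Li and Q. Wang, \emph{Condensation and collapse in the mean-field limit of rotating 2D Bose gases with two-body and three-body interactions}, arXiv:2609.06466.

\bibitem{LieLos} E.~H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, 2001.

\bibitem{LieYau} E.~H. Lieb and H.-T. Yau, \emph{The Chandrasekhar theory of stellar collapse as the limit of quantum mechanics}, Comm. Math. Phys. 112 (1987), 147--174.

\bibitem{Weinstein} M.~I. Weinstein, \emph{Nonlinear Schr\"odinger equations and sharp interpolation estimates}, Comm. Math. Phys. 87 (1983), 567--576.

\bibitem{WuZha} S. Wu and H. Zhang, \emph{Axial symmetry and strong-field behavior of magnetopolaron ground states}, preprint, October 2026.

\end{thebibliography}

\end{document}
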